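\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\VRan}{VRan}
\newcommand{\thy}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\EL}{\ensuremath{\mathcal{EL}}}
\newcommand{\FL}{\ensuremath{\mathcal{FL}_0}}

\title[Non-Erasing Chains of Substitutions]{Non-Erasing Chains of Substitutions:\\
One Short Proof for Three Classes of Noetherian Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under the unrestricted instantiation preorder, substitutions are compared on all variables, and not just on those of a unification problem. The main theorem of a 2026 article by Baader and Fern\'andez Gil says that this preorder is well-founded modulo every regular theory that is finite, locally finite, or monoidal and restrictive. Hence none of these theories has unrestricted unification type zero. We give one short proof for all three classes and for the description logic \EL. Counting variables turns an infinite descending chain into one along which no variable is replaced by a ground term, and the pigeonhole principle then applies. The proof avoids the normalization statement underlying the original one, which we show to fail in the presence of a unit. A similar count yields the matching lower bound for regular theories with an associative and commutative symbol.
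\end{abstract}

\maketitle

\section{Introduction}

The most general unifiers of Robinson~\cite{Rob65} have every other unifier as an instance on all variables. For unification modulo an equational theory, Plotkin~\cite{Plo72} compared unifiers only on the variables of the problem, and this became the usual convention~\cite{BS01}. The two preorders are called \emph{unrestricted} and \emph{restricted}, and they can lead to different unification types. The theory \thy{ACUI} is unitary for the restricted preorder~\cite{BB88}. Baader~\cite{Baa91} showed that it is not unitary for the unrestricted one, and Baader and Ludmann~\cite{BL16} that it is not finitary either.

To determine the type exactly, one also has to exclude type zero. Baader and Fern\'andez Gil addressed this for four theories in~\cite{BF25}, and for classes of theories in~\cite{BF26}. By the main theorem of the latter article, a regular theory is \emph{Noetherian}, i.e., has no infinite strictly descending chain for the unrestricted preorder, if it is finite, locally finite, or monoidal and restrictive. The only proof we know of is the one given there. It uses two normalization lemmas to confine all substitutions below a given one to a fixed finite set of variables. It then treats finite theories, locally finite theories, \EL, and monoidal theories by separate arguments about chains. The last of these extracts subchains once for each entry of an $n\times n$ matrix.

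In this article, we prove the same theorem (Theorem~\ref{main:thm}) with a single argument. What makes chains hard to control is \emph{erasure}, the replacement of a variable by a ground term. We remove it as follows. Below a given substitution, the number of variables that occur in no image is bounded. If a chain erases infinitely often, then performing one erasure in advance yields another chain, for which this number is larger. Some chain must therefore be free of erasure. Along such a chain, it suffices to compare substitutions on finitely many variables. All that remains to be checked for a given class is a finiteness condition on single terms. It is immediate for finite and locally finite theories, and takes a few lines for the others.

No result of~\cite{BF25,BF26} is used. This is important for a second reason: the normalization statement of~\cite{BF26} is false for regular theories with a unit (Example~\ref{counter:exa}). Our proof shows that the main theorem nevertheless holds as stated.

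Sections~\ref{theories:sec} and~\ref{unif:sec} fix the terminology. Section~\ref{lower:sec} gives lower bounds, which are needed only for the exact types of nine specific theories (Corollary~\ref{nine:cor}). Section~\ref{upper:sec} proves the main theorem. Section~\ref{concl:sec} notes two by-products and identifies the ideas taken from earlier work.

\section{Equational theories}\label{theories:sec}

Let $\Sigma$ be a finite signature and $V$ a countably infinite set of variables. For $X\subseteq V$, we write $T(\Sigma,X)$ for the terms whose variables lie in $X$. A term $t$ is \emph{ground} if its set of variables $\Var(t)$ is empty. An equational theory $E$ is a set of identities over $\Sigma$. It will always be clear from the context, and we write $\approx$ for the congruence it induces.

\subsection{Regular, finite, and locally finite theories}
The theory $E$ is
\begin{itemize}
\item \emph{regular} if the two sides of each of its identities have the same variables,
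\item \emph{finite} if each $\approx$-class is finite,
\item \emph{locally finite} if $T(\Sigma,X)$ is finite modulo $\approx$ for each finite $X$.
\end{itemize}
Rewriting with a regular identity preserves the set of variables. Thus, in a regular theory, $s\approx t$ implies $\Var(s)=\Var(t)$. Finite theories are regular: if $s\approx t$ and $x\in\Var(s)\setminus\Var(t)$, then renaming $x$ in $s$ gives infinitely many terms equivalent to $t$.

The letters \thy{A}, \thy{C}, \thy{I}, \thy{U} stand for associativity, commutativity, idempotency, and the unit law $x+0\approx x$ of a binary symbol $+$. The theory \thy{D} says that a second binary symbol distributes over $+$ from both sides. The theory \EL\ extends \thy{ACUI} by unary symbols $\exists r$ with the identities $\exists r(x)+\exists r(x+y)\approx\exists r(x+y)$, where $+$ and $0$ represent conjunction and the top concept. All these theories are regular.

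The theory \thy{AC} is finite, since it preserves size and variables. So is \thy{D}. Indeed, as in~\cite{BF26}, evaluate terms in $(\mathbb N,+,\cdot)$ with all variables set to $2$. The value is invariant under $\approx$ and bounds the number of variable occurrences. The theories \thy{ACI} and \thy{ACUI} are locally finite because the class of $t$ is determined by $\Var(t)$. The theory \thy{AI} is locally finite because finitely generated idempotent semigroups are finite~\cite{McL54}.

\subsection{Monoidal theories}
A theory is \emph{monoidal}~\cite{Nut90} if its signature consists of $+$, $0$, and unary symbols, and it implies \thy{ACU} as well as $h(x+y)\approx h(x)+h(y)$ and $h(0)\approx0$ for each unary $h$. Adding just these homomorphism laws to \thy{ACU} and \thy{ACUI} gives the regular theories \thy{ACUh} and \FL, respectively.

The semiring $S_E$ of a monoidal theory consists of the classes of terms in one fixed variable $u$. The sum $a\oplus b$ is the class of $a+b$, and the product $a\otimes b$ is obtained by substituting $b$ for $u$ in $a$. The \emph{coefficient} $t_x\in S_E$ of a variable $x$ in a term $t$ is obtained by replacing $x$ with $u$ and all other variables with $0$. By the monoidal laws, $t$ is equivalent to the sum, over $x\in\Var(t)$, of the terms $t_x$ with $u$ renamed to $x$. This gives the usual matrix calculus~\cite{Nut90}: $s\approx t$ holds iff $s_x=t_x$ for all $x$, and every substitution $\lambda$ satisfies
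\begin{equation}\label{coeff:eq}
\lambda(s)_y=\bigoplus_{x\in\Var(s)}s_x\otimes\lambda(x)_y .
\end{equation}
All ground terms are equivalent to $0$. Hence, if $E$ is regular, then $t_x\neq0$ iff $x\in\Var(t)$.

\begin{defi}[\cite{BF26}]
A monoidal theory $E$ is \emph{restrictive} if $S_E$ has a total preorder $\preceq$, with strict part $\prec$, such that the following hold for all $a,b,c\in S_E$:
\begin{enumerate}
\item[(R1)] if $a\prec b$ and $c\neq0$, then $a\prec b\otimes c$;
\item[(R2)] if $a\prec b$, then $a\prec b\oplus c$;
\item[(R3)] only finitely many $d\in S_E$ satisfy $d\preceq a$.
\end{enumerate}
\end{defi}

\section{Unification and unification types}\label{unif:sec}

A \emph{substitution} is a map $\sigma\colon V\to T(\Sigma,V)$ that moves only finitely many variables, extended to terms homomorphically. The moved variables form $\Dom(\sigma)$, and the variables in their images form $\VRan(\sigma)$. We write $\Var(\sigma(X))$ for $\bigcup_{x\in X}\Var(\sigma(x))$. A finite set $X$ \emph{supports} $\sigma$ if it contains $\Dom(\sigma)\cup\VRan(\sigma)$. Equivalently,
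\[
\Var(\sigma(X))\subseteq X\qquad\text{and}\qquad\sigma(y)=y\ \text{ for all } y\notin X.
\]

We write $\sigma\le^X\theta$ if some substitution $\lambda$ satisfies $\lambda\sigma(x)\approx\theta(x)$ for all $x\in X$. For $X=V$ this is the \emph{unrestricted instantiation preorder}, and we then write $\sigma\le\theta$ and $\lambda\sigma\approx\theta$. Its strict part is denoted by $<$. If $E$ is regular and $\lambda\sigma\approx\theta$, then
\begin{equation}\label{reg:eq}
\Var(\theta(x))=\bigcup_{z\in\Var(\sigma(x))}\Var(\lambda(z))\qquad\text{for all }x\in V.
\end{equation}

A \emph{unifier} of a finite set $\Gamma$ of equations is a substitution that makes the two sides of each equation equivalent. As in~\cite{BF26}, unification is \emph{elementary}: $\Sigma$ contains only the symbols of $E$. A set of unifiers is \emph{complete} if every unifier lies above one of its members, and \emph{minimal} if its members are pairwise incomparable. A solvable problem has type \emph{zero} if it has no minimal complete set. Otherwise it is \emph{unitary}, \emph{finitary}, or \emph{infinitary}, according to whether such a set has one, finitely many but more than one, or infinitely many members. The type of $E$ is the worst type of a problem, in the order unitary, finitary, infinitary, zero. The \emph{unrestricted} type refers to $\le$, and the \emph{restricted} type to $\le^{\Var(\Gamma)}$.

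By a \emph{chain} we always mean an infinite sequence $\sigma_1>\sigma_2>\cdots$ of substitutions. A theory is \emph{Noetherian} if it has no chain. In that case every unifier lies above a $\le$-minimal unifier. One representative from each equivalence class of $\le$-minimal unifiers then gives a minimal complete set, so the unrestricted type is not zero.

\section{Lower bounds}\label{lower:sec}

The following problem, and the fact that it requires six variables, come from the earlier treatment of \thy{ACUI}~\cite{BB88,BL16,BF26}. A direct count makes it unnecessary to construct minimal unifiers.

\begin{prop}\label{lower:prop}
Let $E$ be a regular theory in which $+$ is associative and commutative. Then $x_1+x_2+x_3\approx^? y_1+y_2$ has no finite complete set of unifiers w.r.t.\ $\le$.
\end{prop}

\begin{proof}
Suppose that $\mathcal S$ is such a set. Let $Y$ be a finite set that contains the five variables of the problem and supports all members of $\mathcal S$. Take six distinct variables $z_{ij}\notin Y$, where $1\le i\le3$ and $1\le j\le2$, and consider the unifier
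\[
\theta:=\{x_i\mapsto z_{i1}+z_{i2}\mid 1\le i\le 3\}\cup\{y_j\mapsto z_{1j}+z_{2j}+z_{3j}\mid 1\le j\le 2\}.
\]
There are $\sigma\in\mathcal S$ and $\lambda$ with $\lambda\sigma\approx\theta$.

By~\eqref{reg:eq}, each $z_{ij}$ occurs in $\lambda(w)$ for some $w\in\Var(\sigma(x_i))\subseteq Y$. Since $\sigma$ is a unifier and $E$ is regular, $w$ also occurs in some $\sigma(y_k)$. Hence $\Var(\lambda(w))\subseteq\Var(\theta(x_i))\cap\Var(\theta(y_k))=\{z_{ik}\}$, which forces $\Var(\lambda(w))=\{z_{ij}\}$. Likewise, for each of the $|Y|-5$ variables $v\in Y$ that $\theta$ fixes, \eqref{reg:eq} gives a $w\in\Var(\sigma(v))\subseteq Y$ with $\Var(\lambda(w))=\{v\}$. Thus the map $w\mapsto\Var(\lambda(w))$ takes at least $|Y|+1$ values on $Y$, which is impossible.
\end{proof}

\begin{cor}\label{lower:cor}
The unrestricted types of \thy{AC}, \thy{ACU}, \thy{ACI}, \thy{ACUI}, \thy{ACUh}, \FL, \EL, \thy{AI}, and \thy{D} are at least infinitary.
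\end{cor}

\begin{proof}
The proposition covers the first seven theories. For \thy{AI}~\cite{Baa86} and \thy{D}~\cite{KK90}, there are elementary problems with no finite complete set of unifiers w.r.t.\ the restricted preorder. A set that is complete w.r.t.\ $\le$ is also complete w.r.t.\ that preorder.
\end{proof}

\section{Upper bounds}\label{upper:sec}

A substitution $\lambda$ is \emph{non-erasing} if no term $\lambda(z)$ is ground. Compositions of non-erasing substitutions are non-erasing. We call $\theta$ a \emph{non-erasing instance} of $\sigma$ if $\lambda\sigma\approx\theta$ for a non-erasing $\lambda$. We say that $\sigma$ \emph{omits} a variable $z$ if $z\notin\Var(\sigma(V))$.

\subsection{Non-erasing chains}
Throughout this subsection, $E$ is regular. We start with the counting argument.

\begin{lem}\label{count:lem}
Let $\sigma\le\theta$, and let $X$ support $\theta$. Then $\sigma$ omits at most $|X|$ variables, and $|\Var(\sigma(X))|\le|X|$.
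\end{lem}

\begin{proof}
Let $\lambda\sigma\approx\theta$. For each $y\notin X$ we have $\theta(y)=y$, so by~\eqref{reg:eq} we can choose $p(y)\in\Var(\sigma(y))$ with $\Var(\lambda(p(y)))=\{y\}$. The map $p\colon V\setminus X\to V$ is injective. If $Y\supseteq X$ supports $\sigma$, then $p$ is the identity outside $Y$ and maps $Y\setminus X$ into $Y$. Its image therefore misses exactly $|X|$ variables. It misses every variable omitted by $\sigma$. It also misses every $z\in\Var(\sigma(X))$, because $\Var(\lambda(z))\subseteq\Var(\theta(X))\subseteq X$ for such a $z$.
\end{proof}

The bound on omitted variables allows us to get rid of erasure.

\begin{lem}\label{chain:lem}
If $E$ is not Noetherian, then there is a chain $\sigma_1>\sigma_2>\cdots$ such that $\sigma_1$ is a non-erasing instance of every $\sigma_i$.
\end{lem}

\begin{proof}
Fix a substitution $\theta$ that has a chain below it. By Lemma~\ref{count:lem}, there is a largest $k$ such that, in some chain $\sigma_1>\sigma_2>\cdots$ below $\theta$, every member omits at least $k$ variables. Take such a chain, and choose $\lambda_i$ with $\lambda_i\sigma_{i+1}\approx\sigma_i$. We may assume that $\lambda_i$ fixes the variables omitted by $\sigma_{i+1}$.

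Suppose that $\lambda_i(z)$ is a ground term $g$. Then $\sigma_{i+1}$ does not omit $z$, and so
\[
\tau_i:=\{z\mapsto g\}\,\sigma_{i+1}
\]
omits at least $k+1$ variables, namely $z$ and those omitted by $\sigma_{i+1}$. Since $\lambda_i\{z\mapsto g\}=\lambda_i$, we have $\sigma_i\ge\tau_i\ge\sigma_{i+1}$. If $\tau_j$ is also defined for some $j\ge i+2$, then $\tau_i\ge\sigma_{i+1}>\sigma_j\ge\tau_j$. Thus, if $\tau_i$ were defined for infinitely many $i$, every second one of these substitutions would form a chain contradicting the choice of $k$.

After dropping an initial segment, all $\lambda_i$ are therefore non-erasing, and $\lambda_1\cdots\lambda_{i-1}\sigma_i\approx\sigma_1$.
\end{proof}

In the absence of erasure, variables outside a supporting set can be ignored.

\begin{lem}\label{local:lem}
Let $\theta$ be a non-erasing instance of $\sigma$, and let $X$ support $\theta$. Then $\sigma\le^X\tau$ implies $\sigma\le\tau$ for every substitution $\tau$.
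\end{lem}

\begin{proof}
Let $\lambda\sigma\approx\theta$ with $\lambda$ non-erasing, and put $W:=\Var(\sigma(X))$. No $z\in W$ occurs in a term $\sigma(y)$ with $y\notin X$, since~\eqref{reg:eq} would give $\Var(\lambda(z))\subseteq X\cap\{y\}=\emptyset$. Assume that $\mu\sigma(x)\approx\tau(x)$ for all $x\in X$. Let $\nu$ be the substitution that agrees with $\mu$ on $W$ and with $\tau\lambda$ elsewhere. Then $\nu\sigma(x)=\mu\sigma(x)\approx\tau(x)$ for $x\in X$, and $\nu\sigma(y)=\tau\lambda\sigma(y)\approx\tau\theta(y)=\tau(y)$ for $y\notin X$.
\end{proof}

\subsection{A condition on single terms}

\begin{defi}
The theory $E$ is \emph{bounded} if, for every term $t$ and every finite $X\subseteq V$, the following set is finite modulo $\approx$:
\[
G(t,X):=\{s\in T(\Sigma,X)\mid\lambda(s)\approx t\text{ for some non-erasing }\lambda\}.
\]
\end{defi}

\begin{prop}\label{bounded:prop}
Every regular, bounded theory is Noetherian.
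\end{prop}

\begin{proof}
Otherwise, take a chain as in Lemma~\ref{chain:lem}. Put $\theta:=\sigma_1$, and let $X$ support $\theta$. By Lemma~\ref{count:lem}, there is a permutation $\pi_i$ of $V$ with finite domain that maps $\Var(\sigma_i(X))$ into $X$. Replace each $\sigma_i$ by $\pi_i\sigma_i$. We still have a chain, and $\theta$ is still a non-erasing instance of each member. Now $\sigma_i(x)\in G(\theta(x),X)$ for all $i$ and all $x\in X$. By boundedness, there are $i<j$ with $\sigma_i(x)\approx\sigma_j(x)$ for all $x\in X$. Lemma~\ref{local:lem} yields $\sigma_i\le\sigma_j$, contradicting $\sigma_i>\sigma_j$.
\end{proof}

\subsection{The three classes and \texorpdfstring{\EL}{EL}}

\begin{thm}\label{main:thm}
Let $E$ be a regular theory that is finite, or locally finite, or monoidal and restrictive, or equal to \EL. Then $E$ is Noetherian, and its unrestricted unification type is not zero.
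\end{thm}

\begin{proof}
By Proposition~\ref{bounded:prop}, it suffices to show that $E$ is bounded. Fix $t$ and a finite set $X$. Let $s\in T(\Sigma,X)$ and $\lambda(s)\approx t$, with $\lambda$ non-erasing.

\emph{Finite theories.} The size of $s$ is at most that of $\lambda(s)$, which belongs to the finite class of $t$. There are finitely many terms of bounded size in $T(\Sigma,X)$.

\emph{Locally finite theories.} Here $T(\Sigma,X)$ itself is finite modulo $\approx$.

\emph{Restrictive monoidal theories.} Let $x\in\Var(s)$. As $\lambda$ is non-erasing, we can pick $y\in\Var(\lambda(x))$. By regularity, $y\in\Var(t)$ and $c:=\lambda(x)_y\neq0$. By~\eqref{coeff:eq},
\[
t_y=(s_x\otimes c)\oplus d\qquad\text{for some }d\in S_E.
\]
If $t_y\prec s_x$, then (R1) and (R2) would give $t_y\prec t_y$. Hence $s_x\preceq t_y$. All nonzero coefficients of $s$ thus lie in $\bigcup_{y\in\Var(t)}\{b\mid b\preceq t_y\}$, which is finite by (R3). The coefficients $s_x$ for $x\in X$ determine $s$ modulo $\approx$.

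\emph{The theory \EL.} The role depth of a term is the maximal nesting of unary symbols in it. It is preserved by $\approx$ and not decreased by substitution, so the role depth of $s$ is at most that of $t$. For each $n$, the terms of role depth at most $n$ in $T(\Sigma,X)$ are finite in number modulo \thy{ACUI}. This follows by induction, since each is a sum of variables and of terms $\exists r(s')$ with $s'$ of role depth less than $n$.
\end{proof}

\begin{cor}\label{nine:cor}
The theories \thy{AC}, \thy{D}, \thy{AI}, \thy{ACI}, \thy{ACUI}, \EL, \thy{ACU}, \thy{ACUh}, and \FL\ have unrestricted unification type infinitary.
\end{cor}

\begin{proof}
By Corollary~\ref{lower:cor}, Theorem~\ref{main:thm}, and the examples in Section~\ref{theories:sec}, it remains to see that the last three theories are restrictive. An element $a$ of their semirings is a finite sum of words $w$ over the unary symbols. The multiplicities $a(w)$ lie in $\mathbb N$ for \thy{ACU} and \thy{ACUh}, and in $\{0,1\}$ for \FL. The product concatenates words. Put $\|0\|:=0$ and $\|a\|:=\max\{|w|+a(w)\mid a(w)\neq0\}$ for $a\neq0$, and let $a\preceq b$ mean $\|a\|\le\|b\|$. Then (R3) holds. Moreover, $(b\oplus c)(w)\ge b(w)$, and $(b\otimes c)(wv)\ge b(w)$ whenever $c(v)\neq0$. These inequalities give (R2) and (R1).
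\end{proof}

\section{Conclusion}\label{concl:sec}

\subsection{Results}
Theorem~\ref{main:thm} rests on three lemmas that hold in every regular theory, and the individual classes enter only through boundedness. The argument has two by-products.

First, the chain of Lemma~\ref{chain:lem} is strictly descending w.r.t.\ $\le^X$ whenever $X$ supports $\sigma_1$, by Lemma~\ref{local:lem}. Hence a regular theory for which $\le^X$ is well-founded for all finite $X$, i.e., one that is Noetherian in the sense of~\cite{BHS89}, is also Noetherian in the present sense.

Second, Theorem~\ref{main:thm} remains true if finitely many free constants are added to $\Sigma$. For monoidal theories, this is left to future work in~\cite{BF26}. Proposition~\ref{bounded:prop} makes no use of the assumption that all symbols occur in $E$, so only boundedness needs checking. Given $t$ and $X$, replace the new constants by distinct variables outside $X\cup\Var(t)$. Call the resulting term $t'$, and let $X'$ be $X$ together with these variables. A witness $\lambda$ for $s\in G(t,X)$ can be taken to fix all variables outside $\Var(s)$, and $\Var(\lambda(s))=\Var(t)$ by regularity. The replacement therefore maps $G(t,X)$ into the set $G(t',X')$ over the original signature. It maps inequivalent terms to inequivalent terms.

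\subsection{Discussion}
The proposition in Section~6.1 of~\cite{BF26} asserts that, in a regular theory, every $\sigma\le\theta$ is equivalent to a substitution supported by $\Dom(\theta)\cup\VRan(\theta)$. This can fail when erasure is involved.

\begin{exa}\label{counter:exa}
Let $E$ be regular with $0+y\approx y$, for instance \thy{ACU}, \thy{ACUI}, or \EL. For $y\neq x$, put
\[
\theta:=\{x\mapsto0\}\qquad\text{and}\qquad\sigma_y:=\{y\mapsto x+y\}.
\]
Then $\theta\sigma_y\approx\theta$, so $\sigma_y\le\theta$. If $\mu\sigma_y\approx\sigma'$, then $\sigma'(x)\approx\mu(x)$ and $\sigma'(y)\approx\mu(x)+\mu(y)$. Every instance $\sigma'$ of $\sigma_y$ thus satisfies $\Var(\sigma'(x))\subseteq\Var(\sigma'(y))$. If $\{x\}$ supports $\sigma'$, this forces $\sigma'(x)$ to be ground, and then $\sigma'\not\le\sigma_y$ because $\sigma_y(x)=x$. Hence no substitution equivalent to $\sigma_y$ is supported by $\{x\}$.

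The same inclusion shows that $\sigma_y\not\le\sigma_{y'}$ for $y'\neq y$. There are thus infinitely many equivalence classes below $\theta$, contrary to the finiteness claims made for regular locally finite theories and \EL\ in Section~6.3 of~\cite{BF26}.
\end{exa}

The faulty step is the assumption that $\VRan(\sigma)$ can be made disjoint from $\Dom(\theta)$ by a permutation. In the example, $x\in\VRan(\pi\sigma_y)$ for every permutation $\pi$. Lemma~\ref{chain:lem} sidesteps the problem by passing to a different chain, whose members need not be equivalent to those of the given one.

\subsection{Related work}
The theorem, the notion of restrictiveness, and the use of role depth are due to Baader and Fern\'andez Gil~\cite{BF25,BF26}. Their proofs also contain an injective choice of variables like our map $p$, piecewise definitions of substitutions like the one in Lemma~\ref{local:lem}, and the observation that a large coefficient in~\eqref{coeff:eq} can only be multiplied by zero. The pigeonhole argument for finite theories goes back, in the restricted setting, to B\"urckert, Herold, and Schmidt-Schau\ss~\cite{BHS89}. What we add is the reduction to non-erasing chains, which lets this argument cover all the cases. The reduction is in the spirit of proofs of the Takahasi--Higman theorem on ascending chains of subgroups of bounded rank, where a rank bound is combined with a finiteness property. See~\cite[Theorem~14.1]{KM02} for free groups and~\cite{BGS15} for semigroups.

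\end{document}
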